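\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Odd Order Normalizers of 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an element of a finite almost simple group normalizes a nontrivial 2-subgroup. Gerhardt treated elements of order three, in answer to a question of Robinson. We give a necessary and sufficient condition for elements of every order, outer automorphisms included, whenever the socle is alternating or of Lie type. For elements of prime order we obtain an explicit list in all almost simple groups. In order three this list has two families missing from the earlier one. Finally, the prime order classification is extended to a large class of finite groups.
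\end{abstract}
\maketitle

\section{Introduction}

Call an element of a finite group \emph{local} if it normalizes a nontrivial 2-subgroup, and \emph{nonlocal} otherwise. Robinson proved that the number of classes of nonlocal elements of order three is a lower bound for the number of 2-blocks of defect zero, and asked where such elements occur in almost simple groups (see \cite{Ge}). Gerhardt \cite[Theorem 1]{Ge} gave a list of four families, and deduced necessary conditions in more general groups.

For larger orders, the closest results we know concern primes rather than individual elements. The primes $p$ for which there is no element of order $2p$ were found for simple groups by Vasil'ev and Vdovin \cite{VV}, and for almost simple groups by Grechkoseeva, Kondrat'ev and Yang \cite{GKY}. Malle, Navarro and Robinson \cite{MNR} consider primes dividing the order of no 2-local subgroup, and find them for the symmetric groups. The local maximal subgroups of the exceptional groups are classified in \cite{CLSS}, and overgroups of regular unipotent elements in \cite{SS}.

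Here we remove the restriction on the order. Let $G$ be almost simple with socle $S$, and let $x\in G$. If $|C_G(x)|$ is even then $x$ is local, so the problem is to decide what happens when $|C_G(x)|$ is odd.

Some notation is needed when $S$ is of Lie type in characteristic $r$. We regard $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $\Alt_6$, $PSU_3(3)$, $PSL_2(8)$, and count ${}^2F_4(2)'$ as sporadic. Write $S=O^{r'}(X^F)$, with $X$ a simple algebraic group of adjoint type over $\overline{\mathbb F}_r$ and $F$ a Steinberg endomorphism. Put $G_0=G\cap X^F$. After a change of generator of $\langle x\rangle$, the element $x$ is the restriction of a Steinberg endomorphism $\sigma$ which commutes with $F$ and satisfies
\[
\sigma^m=yF .
\]
Here $m$ is odd and $y$ is an algebraic automorphism of $X$ of odd order (see Section 3). If $x\in X^F$, then $m=1$, $y=x$ and $\sigma=xF$. Write $y=su$, where $u$ is the $r$-part and $s$ the $r'$-part of $y$. For an automorphism $z$ of $X$, let $R(z)$ be the quotient of $C_X(z)$ by its unipotent radical.

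For an odd prime $e$, call a simple algebraic group with Coxeter number $h$ \emph{$e$-special} if
\begin{itemize}
\item it has type $A_{e-1}$; or
\item $h=e-1$ and it has type $B$, $D$, $G_2$ or $E_8$; or
\item $h=e-1$ is a power of 2 and it has type $A$ or $C$.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a finite almost simple group whose socle $S$ is not sporadic, and let $x\in G$ have a centralizer of odd order. Then $x$ normalizes a nontrivial 2-subgroup of $G$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $S$ is alternating, and $x$ has two cycles, not both of length one, whose lengths have ratio $2^k-1$ for some $k\ge1$.
\item $r=2$, and the torus $C_X(y)^\circ$ is isotropic, that is, $\sigma$ has a positive real eigenvalue on its cocharacter lattice.
\item $r$ is odd, and one of the following holds:
\begin{enumerate}[(a)]
\item $R(y^e)^\circ$ has an $e$-special simple factor, for some odd prime $e\nmid rm$;
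\item for some $z\in\{s,\,su,\,s^3u\}$, the image of $C_{G_0}(z)$ in $R(z)$ has a nontrivial normal 2-subgroup;
\item $r\nmid m$, and $u$ induces on some simple factor $K$ of $C_X(s)^\circ$ an inner automorphism $v$ listed in Table \ref{Tloc}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Local unipotent elements. The first row refers to the natural module, and excludes $K=D_4$ if a power of $\sigma$ induces a triality symmetry on $K$.}\label{Tloc}
\small
\begin{tabular}{lll}
\toprule
$K$&$r$&$v$\\ \midrule
$A_l$, $B_l\ (l\ge3)$, $C_l$, $D_l\ (l\ge4)$&any&has a Jordan block of size divisible by $r$\\
$A_{n-1}$, $C_{n/2}$, $n$ a power of 2&$n+1$ a power of $r$&regular\\
$F_4$, $E_6$&3&regular, and real in $K^F$\\
$E_6$, $E_7$, $E_8$&3&$E_6(a_1)$; $E_7(a_1)$, $E_7(a_2)$; $E_8(b_5)$, respectively\\
$G_2$, $D_4$, $E_7$&7&regular\\
$E_8$&31&regular\\ \bottomrule
\end{tabular}
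\end{table}

For elements of odd prime order $p$, the centralizer condition can also be made explicit, and the sporadic groups can be included. Let $S$ be defined over $\mathbb F_q$ with $p\nmid q$. Let $d$ be the order of $q$ modulo $p$, or of $\eps q$ if $S=PSL_n^\eps(q)$ or $E_6^\eps(q)$. Let $j\ge1$ be least such that $p$ divides $q^j-\eta$ for a sign $\eta$, and put $t=(q^j-\eta)_2$. Here $n_2$ denotes the 2-part of $n$.

\begin{theorem}\label{prime}
Let $G=\langle S,x\rangle$ be almost simple with socle $S$, where $x$ has odd prime order $p$. Then $x$ is nonlocal if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $S=\Alt_n$, $x$ is a $p$-cycle, and either $n=p$, or $n\le p+3$ and $p+1$ is not a power of 2.
\item $S$ is sporadic and $x$ is in Table \ref{Tspor}.
\item $x\in X^F$ is regular semisimple and satisfies the condition in Table \ref{Tss}, and $X$ is not $p$-special if $q$ is odd.
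\item $p=r$, and $x\in S$ is in Table \ref{Tuni} but not in Table \ref{Tloc}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Sporadic groups. A prime stands for all classes of that order.}\label{Tspor}
\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
$M_{11}$&5, 11&$J_4$&29, 37, 43&$Ru$, $Fi_{24}'$&29\\
$M_{12}$, $M_{22}$, $HS$, $McL$&11&$Suz$&11, 13&$HN$&19\\
$M_{23}$, $M_{24}$&11, 23&$Co_2$, $Co_3$&23&$Ly$&11, 31, 37, 67\\
$J_1$&11, 19&$He$&$7C$, 17&$Th$&13, 19\\
$J_2$&7&$O'N$&11, 19, 31&$B$&47\\
$J_3$&17, 19&$Fi_{23}$&17&$M$&29, 41, 59, 71\\
$Fi_{22}$, ${}^2F_4(2)'$&13\\ \bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Regular semisimple elements of prime order.}\label{Tss}
\small
\begin{tabular}{lp{4.6cm}p{6.2cm}}
\toprule
$S$&$q$ even&$q$ odd\\ \midrule
$PSL_n^\eps(q)$, $n\ge3$&$\eps=+$ and $x$ irreducible;\newline or $\eps=-$ and $d$ odd&$n=d$ odd;\newline or $n=d$ even and $\mathrm{lcm}(4,n_2)\mid q-\eps$;\newline or $n\in\{d+1,2d\}$, $d$ odd, $(q-\eps)_2\mid n$\\
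$PSp_n(q)$, $n\ge2$&$d$ even&$n=2j$, $t=2$\\
$\Omega_n(q)$, $n\ge7$ odd&&$n=2j+1$, $t=2$\\
$P\Omega_n^\eps(q)$, $n\ge8$&$d$ even, and $x$ fixes no nonzero singular vector&$n=2j$, $t\le4$; or $n=4j$, $t=2$;\newline or $n=2j+2$, $t=2$, $4\mid q^{n/2}-\eps$\\
$G_2$, ${}^3D_4$, $F_4$, $E_8$&$d\ne1$&$d\notin\{1,2,4,8\}$\\
$E_6^\eps(q)$&$3\mid d$; or $\eps=-$, $d\in\{1,4\}$&$3\mid d$\\
$E_7(q)$&$d$ even&$d\in\{3,7,9\}$, $4\mid q+1$;\newline or $d\in\{6,14,18\}$, $4\mid q-1$\\
${}^2B_2(q)$, ${}^2F_4(q)$, ${}^2G_2(q)$&$p\nmid q-1$&$p\mid q^2-q+1$\\ \bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Unipotent classes with odd order centralizers, $r$ odd. The entry $[a,b]$ means that the centralizer has dimension $a$, and that the class has order $r$ exactly when $r\ge b$. A star selects the rational class twisted by a 3-cycle of the component group, or by a 5-cycle for $E_8(a_7)$.}\label{Tuni}
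\small
\begin{tabular}{lp{12.2cm}}
\toprule
$PSL_n^\eps(q)$&$J_n$; or $J_a\oplus J_b$ with $a\ne b$ both odd and $(q-\eps)_2\mid n$\\
$PSp_n(q)$, $\Omega_n(q)$&$J_n$ \ ($n$ odd for $\Omega_n$)\\
$P\Omega_n^\eps(q)$&$J_a\oplus J_b$ with $a,b$ odd, and $8\nmid q-\eps$ if $a=b$\\
$G_2$, ${}^2G_2$&$G_2\,[2,7]$; $G_2(a_1)^*\,[4,5]$ if $r\ne3$; $(\tilde A_1)_3$, of order 3, if $r=3$\\
${}^3D_4$&$D_4\,[4,7]$, $D_4(a_1)\,[6,5]$\\
$F_4$&$F_4\,[4,13]$, $F_4(a_3)^*\,[12,5]$\\
$E_6^\eps$&$E_6\,[6,13]$, $E_6(a_1)\,[8,11]$, $D_4(a_1)^*\,[20,5]$\\
$E_7$&$E_7\,[7,19]$, $E_7(a_1)\,[9,17]$, $E_7(a_2)\,[11,13]$, $E_7(a_5)^*\,[21,7]$\\
$E_8$&$E_8\,[8,31]$, $E_8(a_1)\,[10,29]$, $E_8(a_2)\,[12,23]$, $E_8(b_5)^*\,[22,13]$, $E_8(a_6)^*\,[24,11]$, $E_8(a_7)^*\,[40,7]$; $E_8(b_6)^*\,[28,11]$ if $r\ne3$; $(A_7)_3$, of order 9, if $r=3$\\ \bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{three}
If $p=3$, then $x$ is nonlocal in $G=\langle S,x\rangle$ in exactly the following cases:
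\begin{enumerate}[(i)]
\item $PSL_2(2^a)$, $a$ odd;
\item $PGL_3(2^a)$, $a$ even, or $PGU_3(2^a)$, $a$ odd, with $x$ irreducible;
\item ${}^2G_2(3^a)$, with $x$ in the class $(\tilde A_1)_3$;
\item $PSU_3(2^a)$, $a$ odd, with $x$ regular;
\item $G_2(3^a)$, with $x$ in the class $(\tilde A_1)_3$.
\end{enumerate}
\end{corollary}

Cases (iv) and (v) are missing from the arXiv version of \cite{Ge}. In (iv), the torus of order $(q+1)^2/3$ lies in no proper parabolic subgroup. In (v), the element used in \cite{Ge} centralizes an involution, so it is not in the class $(\tilde A_1)_3$.

Gerhardt's conditions for general finite groups \cite[Theorem 2]{Ge} are necessary but not sufficient. With a stronger hypothesis on the largest normal subgroup $O(G)$ of odd order, we obtain a characterization for every odd prime.

\begin{theorem}\label{general}
Let $G$ be a finite group, and let $x\in G$ have odd prime order not dividing $|O(G)|$. Put $\bar G=G/O(G)$. Then $x$ is nonlocal if and only if
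\begin{enumerate}[(i)]
\item $O_2(\bar G)=1$ and $|C_{\bar G}(\bar x)|$ is odd; and
\item $\bar x$ normalizes every component of $\bar G$, and induces on it an automorphism listed in Theorem \ref{prime}.
\end{enumerate}
\end{theorem}

Among almost simple groups, only elements of composite order in the sporadic groups are left untreated. This is a finite computation, which we have not carried out.

Section 2 deals with the alternating and sporadic groups. Section 3 settles characteristic two, and then treats two basic cases in odd characteristic: regular semisimple elements of prime order, and unipotent elements. Section 4 reduces an arbitrary automorphism to these cases. The main theorems are deduced in Section 5. We use the classification of finite simple groups throughout.

\section{Alternating and Sporadic Groups}

We say that $\alpha$ is \emph{irreducible of order $e$ on $E$} if $E$ is an elementary abelian 2-group on which $\alpha$ induces an irreducible automorphism of odd order $e>1$. Then $E=[E,\alpha]$, and $\alpha$ permutes the nontrivial characters of $E$ in orbits of length $e$. So if $E\langle\alpha\rangle$ acts on a vector space $V$ of odd characteristic, then
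\begin{equation}\label{ind}
V=C_V(E)\oplus[V,E],\quad\text{and the $\langle\alpha\rangle$-module $[V,E]$ is induced from }\langle\alpha^e\rangle .
\end{equation}
For unipotent $\alpha$, this induction multiplies the sizes of Jordan blocks by $e$. Put $G_0=S$ if $S$ is alternating or sporadic.

\begin{lemma}\label{min}
If $x\in G$ is local and $|C_G(x)|$ is odd, then $x$ is irreducible on some $E\le G_0$.
\end{lemma}
\begin{proof}
Take a minimal nontrivial $x$-invariant 2-subgroup $E$. It is not centralized by $x$, so $x$ is irreducible on it. The derived subgroup of $G/G_0$ has order 1 or 3, and hence $E=[E,x]\le G_0$.
\end{proof}

\begin{lemma}\label{alt}
Theorem \ref{main} holds for $S=\Alt_n$.
\end{lemma}
\begin{proof}
Suppose $x$ has cycles of lengths $a$ and $(2^k-1)a$, not both one. Identify their union with $a$ copies of $\mathbb F_{2^k}$, so that $x$ permutes the copies cyclically by linear maps and $x^a$ multiplies by a primitive element. Then $x$ normalizes the translation group of order $2^{ka}\ge4$, and its nontrivial subgroup of even permutations.

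Conversely, let $x$ be irreducible on $E\le S$. Let $\Delta$ be a nontrivial $E$-orbit, with $a$ translates under $\langle x\rangle$. Then $x^a$ acts on the affine $\mathbb F_2$-space $\Delta$ with odd order. So it fixes a point, which we take as origin. Choose a minimal nonzero invariant subspace, of dimension $k$. If $a=1$, then $E$ is faithful on $\Delta$ and $k>1$. All cycles of $x^a$ on the nonzero vectors of this subspace have the same length. If there is just one, then $x$ has cycles of lengths $a$ and $(2^k-1)a$. Otherwise $x$ has two nontrivial cycles of equal length.
\end{proof}

\begin{lemma}\label{spor}
Theorem \ref{prime} holds for sporadic $S$.
\end{lemma}
\begin{proof}
By \cite{Atlas}, the classes of prime order with odd order centralizers are those in Table \ref{Tspor} together with the following, all of which are local.
\begin{itemize}
\item Orders 5 and 7 in $M_{22}$, which occur in $2^4{:}\Alt_6$ and $2^3{:}L_3(2)$; also $5A$ in $M_{23}$, $5C$ and $7A$ in $HS$, and $5B$ in $McL$, which meet $M_{22}$.
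\item $7A$ in $J_1$ and $7B$ in $O'N$, which meet $2^3{:}7<J_1$.
\item $3B$ in $J_3$, which meets $\Alt_4<L_2(17)$; see \cite{Ge}.
\item Order 11 in $Co_2$, and order 23 in $J_4$, $Co_1$, $Fi_{23}$, $Fi_{24}'$, which occur in subgroups $2^{10}{:}M_{22}$ and $2^{11}.M_{23}$.
\item Order 31 in $J_4$, $Th$, $B$, which occurs in an extension of a nontrivial 2-group by $L_5(2)$.
\item Order 17 in $Fi_{24}'$, which occurs in $2^8{:}\Omega_8^-(2)<\Omega_{10}^-(2)$.
\end{itemize}
The lists of maximal subgroups in \cite{Atlas,Wi}, with \cite{Yo} for $B$ and $M$, show that the primes in Table \ref{Tspor} divide the order of no 2-local subgroup, apart from 7 in $He$. There each local element of order 7 centralizes an involution, so $7C$ is nonlocal.
\end{proof}

\section{Groups of Lie Type}

We use the Lang--Steinberg theorem and coprime action freely, along with the following standard facts.
\begin{enumerate}[(F1)]
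\item Let $z$ be an automorphism of finite order prime to $r$ of a connected group $M$. Every prime dividing $|C_M(z)/C_M(z)^\circ|$ divides $|z|$. If $M$ is reductive so is $C_M(z)$, and if $M$ is unipotent then $C_M(z)$ is connected \cite[\S\S8--9]{St}.
\item In an adjoint simple group with Coxeter number $h$, a regular semisimple element has order at least $h$, and those of order $h+1$ are all conjugate. This is immediate from Kac coordinates \cite[\S8.6]{Ka}.
\item Let an automorphism of odd order act on a finite group $L$. If it centralizes an involution, or normalizes a nontrivial 2-subgroup, in $L/Z(L)$, then it does so in $L$. Indeed the preimage of a 2-subgroup is nilpotent.
\end{enumerate}
Centralizers of unipotent elements are taken from \cite[Chapters 3, 7, 22]{LS}, and their orders and Jordan blocks from \cite{La}. Normalizers of reductive subgroups, and their actions on the Lie algebra, are taken from \cite{LS2}.

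We first justify the notation of the introduction. By \cite[\S2.5]{GLS}, an automorphism $x$ of $S$ of odd order extends to a bijective endomorphism of $X$ commuting with $F$. Together with $F$ it generates an abelian group $A$, with $A/\langle F\rangle\cong\langle x\rangle$. The algebraic automorphisms in $A$ form a subgroup $A_0$, which embeds in $\langle x\rangle$. The group $A/A_0$ is infinite cyclic, and $F$ generates a subgroup of odd index $m$ in it. A generator of a quotient of $\langle x\rangle$ lifts to a generator of $\langle x\rangle$. So the positive generator of $A/A_0$ has a representative $\sigma$ which generates $A/\langle F\rangle$. Put $y=\sigma^mF^{-1}\in A_0$. Then $A=\langle\sigma,y\rangle$.

Unipotent elements fixed by $\sigma$ and $y$ lie in $C_S(x)$. If $C_X(y)^\circ$ is not solvable, they generate a group of even order. Thus
\begin{equation}\label{solv}
C_X(y)^\circ\text{ is solvable whenever }|C_S(x)|\text{ is odd.}
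\end{equation}

\subsection{Characteristic Two}

\begin{theorem}\label{two}
Theorem \ref{main} holds when $r=2$.
\end{theorem}
\begin{proof}
By (F1) and \eqref{solv}, $T=C_X(y)^\circ$ is a torus. By Lemma \ref{min} and the Borel--Tits theorem, a local $x$ gives a proper $A$-invariant parabolic subgroup $P$ of $X$. Conversely, given such a $P$, the element $x$ normalizes the nontrivial 2-group $R_u(P)^F$.

If $\lambda\ne0$ is a real cocharacter of $T$ on which $\sigma$ has a positive eigenvalue, then the associated parabolic subgroup $P(\lambda)$ is proper and $A$-invariant. Conversely, let $P$ be proper and $A$-invariant. The group $C_{R_u(P)}(y)$ is connected and unipotent, so it is trivial. By coprime action $P$ has a unique $y$-invariant Levi subgroup $L$, which is then $A$-invariant. The real cocharacters $\lambda$ of $Z(L)^\circ$ with $P(\lambda)=P$ form a convex cone. Up to positive scalars, $A$ acts on this cone through a finite group. Averaging gives a $\lambda$ in the cone which is fixed by $y$ and positively scaled by $\sigma$. It is a real cocharacter of $T$.
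\end{proof}

\subsection{Irreducible 2-Groups}

For the rest of this section $r$ is odd, $K$ is an adjoint simple group with a Steinberg endomorphism $F$, and $L=O^{r'}(K^F)$. Let $\alpha$ be an automorphism of $L$ of odd order which is irreducible of order $e$ on $E\le L$.

Suppose $\alpha$ lifts to a central extension of $L$ with cyclic kernel. Let $P$ be the Sylow 2-subgroup of the preimage of $E$, and put $Q=[P,\alpha]$. Then $|P'|\le2$, and the commutator form on $E$ is zero or nondegenerate. Coprime action on $P/P'$ shows that either $Q\cong E$, or $Q$ is extraspecial with $Q/Z(Q)\cong E$. We call $Q$ the \emph{lift} of $E$. For classical $K$, in the absence of triality, we take the lift in $SL(V)$, $Sp(V)$ or $SO(V)$.

Suppose $Q$ is extraspecial of order $2^{1+2k}$. As $\alpha$ is irreducible, $Q$ has minus type and $e\mid 2^k+1$. Its faithful irreducible module $W$ is symplectic of dimension $2^k$, and $V=W\otimes W'$ with $Q$ acting on the first factor. A power of $\alpha$ which has order $n>1$ on $Q$ is induced by a unique $g\in Sp(W)$ of order $n$. Put $c=(2^k+1)/n$. The theorems of Hall--Higman \cite{HH} and Shult \cite{Sh} give:
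\begin{enumerate}
\item[(F4)] If $r\nmid n$, then each nontrivial $n$th root of unity is an eigenvalue of $g$ with multiplicity $c$, and 1 has multiplicity $c-1$. If $n$ is a power of $r$, then $g$ has Jordan form $J_n^{c-1}\oplus J_{n-1}$.
\end{enumerate}
Conversely, $Sp_{2^k}(r)$ contains such a group $Q\langle g\rangle$ with $n=2^k+1$; see \cite[\S4.6]{KL}.

A subgroup is \emph{toral} if it lies in a torus. We write $T_i$ for a torus of dimension $i$.

\begin{lemma}\label{exc}
If $K$ is exceptional, then $e$ and $C=C_K(E)^\circ$ are as follows.
\begin{center}\small\upshape
\begin{tabular}{lcccccc}
\toprule
&$e$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \midrule
toral&3&$T_2$&$A_2T_2$&$A_2^2T_2$&$A_5T_2$&$E_6T_2$\\
&5&&&$A_1T_5$&$A_2T_5$&$A_4T_4$\\
&9&&&$T_6$&$T_7$&$A_2T_6$\\
&3&&$D_4$&$D_4T_2$&$A_1^3D_4$&$D_4^2$\\
&7&&&&$A_1^7$&$A_1^8$\\
&5, 15&&&&&$T_8$\\ \midrule
not toral&3&&&&$F_4$ or $D_4$\\
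&7&1&$A_1$&$A_2$&$C_3$&$F_4$\\
&31&&&&&1\\ \bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $K=E_8$. Its involution classes $2A$ and $2B$ have traces 24 and $-8$ on the Lie algebra, and its four-groups are toral. There are two classes of maximal elementary abelian 2-subgroups \cite{Ad,Gr,Yu}; see \cite[\S3]{ADL} for the passage to characteristic $r$. The first has rank 9, and all its $2A$-elements lie in a toral hyperplane. The second is $D\times D'\times B$, with factors of ranks $3,3,2$, and its set of $2A$-elements is $(DB\cup D'B)\setminus B$.

If $E$ has no $2A$-elements, then $\dim C=256/|E|-8$. Taking successive involution centralizers gives $C=D_4^2$, $A_1^8$, $T_8$, $1$ in ranks $2,3,4,5$. So $E$ is toral unless it has rank 5.

Otherwise $E$ is generated by its set $I$ of $2A$-elements. If $E$ is not toral, we may assume $E\le DD'B$. The stabilizer of $I$ under multiplication is a proper $\alpha$-invariant subgroup of $E$, so $E\cap B=1$. Hence $E=E_1\times E_2$, where $E_1=E\cap DB$ and $E_2=E\cap D'B$, and $I\cup\{1\}=E_1\cup E_2$. Since $\alpha$ has odd order it preserves both factors, so $E$ is one of them. Thus $E$ has rank 3, and $\dim C=52$. As $C$ is a connected involution centralizer in $E_6T_2$, it is $F_4$.

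Now let $E$ lie in a maximal torus $T$. The 2-torsion of $T$ is an orthogonal space of type $O_8^+(2)$, on which the Weyl group induces all isometries. Its nonsingular vectors are the $2A$-elements, and correspond to pairs of opposite roots. The roots of $C$ are given by the nonsingular vectors of $E^\perp$. By irreducibility, $E$ is either nondegenerate of minus type and dimension $2,4,6$, or totally singular of dimension $2,3,4$. These are the six toral rows.

For $K=G_2,F_4,E_6,E_7$, the simply connected cover is the connected centralizer in $E_8$ of a subgroup $Z=F_4,G_2,A_2,A_1$ generated by long root subgroups. If the lift $Q$ is abelian, the above applies to $Q<E_8$. Then $Z\le C_{E_8}(Q)^\circ$, and taking the centralizer of $Z$ there gives the stated entries. If $Q$ is extraspecial, then $K=E_7$ and the noncentral elements of $Q$ have trace 0 on the 56-dimensional module. Noncentral involutions have trace $\pm8$, so $Q\cong Q_8$. The nontoral four-groups of $K$ have connected centralizers $F_4$, $C_4$ or $D_4$, and in the second case their involutions are not all conjugate \cite{Gr,Yu}.
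\end{proof}

\subsection{Semisimple Classes}

An element of $K^F$ can only be irreducible on $E\le K^F$ if $E\le L$, because $K^F/L$ is abelian.

\begin{theorem}\label{ss}
Let $v\in K^F$ be regular semisimple of odd prime order $e$. Then $v$ is irreducible on some $E\le L$ if and only if $K$ is $e$-special.
\end{theorem}
\begin{proof}
Suppose $E$ exists. We have $e\ge h$ by (F2). For exceptional $K$, Lemma \ref{exc} leaves only $G_2$ with $e=7$ and $E_8$ with $e=31$. Let $K$ be classical, and replace $F$ by a power so that it is untwisted. Put $n=\dim V$. The bound $e\ge h$ gives $n\le e$ in types $A$ and $B$, $n\le e-1$ in type $C$, and $n\le e+1$ in type $D$. If the lift of $E$ is abelian, then $n\ge e$ by \eqref{ind}, and $K$ is $e$-special. If it is extraspecial, then $e-1\le2^k$ and $2^k\mid n$. Since $n\ge8$ in type $D$, this forces $V=W$ and $n=2^k=e-1$. Again $K$ is $e$-special.

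Conversely, in type $A_{e-1}$ a preimage of $v$ in $GL_e^\eps(q)$ has characteristic polynomial $T^e-\lambda$. So it is conjugate to a monomial matrix inducing an $e$-cycle. This acts without fixed points on the diagonal sign matrices of determinant 1.

In the other cases $e=h+1$ is prime to the order of the fundamental group, so $C_K(v)$ is connected. By (F2), the regular elements of order $e$ form a single $K^F$-class, and one example suffices. Use the monomial group $2^{e-1}{:}e<\Omega_e(q)<\Omega_{e+1}^\pm(q)$ for orthogonal groups, and $Q\langle g\rangle<Sp_{e-1}(r)$ in types $A$ and $C$. Use $2^3{:}7$ in ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$, and $2^5{:}31<2^{5+10}.SL_5(2)$ in $E_8(q)$; see \cite{CLSS}. These elements are regular by their eigenvalues, found from (F4) or from \eqref{ind} on the natural module or the Lie algebra.
\end{proof}

\subsection{Unipotent Classes}

\begin{lemma}\label{odd}
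A unipotent $v\in L$ has $|C_L(v)|$ odd if and only if it is in Table \ref{Tuni}. For exceptional $K$, $|C_{K^F}(v)|$ is then odd as well.
\end{lemma}
\begin{proof}
In type $A$ a repeated Jordan block gives a subgroup $SL_2$ in the centralizer. With $b$ distinct blocks of sizes $n_i$, the $r'$-part of $|C_L(v)|$ is
\[(q-\eps)^{b-1}\gcd(n_1,\dots,n_b,q-\eps)/\gcd(n,q-\eps),\]
which gives the first row. In type $C$ the reductive part of the centralizer in $Sp(V)$ must be $\{\pm1\}$, so there is one block.

In the orthogonal case, blocks of even size give a subgroup $Sp_2$. If there are $b$ blocks, all odd, then the sign changes on them form a group $2^b$. Its intersection with $\Omega$ has index at most 4. Hence $b=1$ for $n$ odd, and $b=2$ for $n$ even. If the sizes are distinct, then $C_L(v)$ is an $r$-group. If they are equal, then the $r'$-part of its order is $(q-\eps)/\gcd(4,q-\eps)$.

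For the other groups, the classes with $|C_{K^F}(v)|$ odd are read from \cite{LS}. The index $|K^F:L|$ is even only for $E_7$. There the classes with $|C_{K^F}(v)|\equiv2\pmod4$ are distinguished. So an involution $i\in C_{K^F}(v)$ has centralizer $A_1D_6$ or $A_7.2$. In the second case $v$ is regular in $A_7$ and centralizes a four-group, which no distinguished element of $K$ does. In the first case $i$ is central in an $F$-stable $SL_2$, so $i\in L$.
\end{proof}

We also need the unipotent classes in a triality coset of adjoint $D_4$ in characteristic 3; see \cite[I.3]{Sp} and \cite{Ma}. There are five, and three of them centralize a subgroup $A_1$. The other two are as follows.
\begin{itemize}
\item The \emph{regular} class has connected centralizer in $D_4$. Its cube has Jordan blocks $(5,3)$, so it has order 27. It has two Jordan blocks on the Lie algebra.
\item The \emph{subregular} class contains the regular elements of the corresponding coset of $A_1^4$, so it centralizes an involution. Its cube has Jordan blocks $(3,2,2,1)$. It has four Jordan blocks on the Lie algebra.
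\end{itemize}

\begin{lemma}\label{free}
Let $U$ be a normal 3-subgroup of a finite group $B$. Let $v\in B$ be a 3-element with $v^3\in Z(B)$, irreducible on a four-group $D/U$. Then $v$ normalizes a Sylow 2-subgroup of $D$.
\end{lemma}
\begin{proof}
We may assume that $B=D\langle v\rangle$ and $v^3=1$, and by induction that $U$ is minimal normal. Let $E$ be a Sylow 2-subgroup of $D$. If $E$ centralizes $U$, then it is normal in $B$. Otherwise $C_U(E)=1$, so $N_B(E)$ is a complement to $U$, and $U$ is a free $\mathbb F_3\langle v\rangle$-module by \eqref{ind}. Thus all elements of order 3 in $Uv$ are conjugate under $U$, and one of them lies in $N_B(E)$.
\end{proof}

\begin{theorem}\label{uni}
Let $v\in L$ be unipotent with $|C_L(v)|$ odd. Then $v$ is local in $L$ if and only if it is in Table \ref{Tloc}, read with $\sigma=F$.
\end{theorem}
\begin{proof}
If $v$ is local, then it is irreducible on some $E\le L$, with order $e$ a power of $r$. We go through the possibilities for $E$, and then show that each listed class occurs.

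\emph{Classical groups.} If the lift of $E$ is abelian, then \eqref{ind} gives a block of size divisible by $r$. If it is extraspecial, then $v=g\otimes g'$ on $W\otimes W'$, with $g$ as in (F4). A block $J_e$ of $g$ gives an induced summand, so we may assume $g=J_{e-1}$. If $\dim W'=1$, we get the second row of Table \ref{Tloc}. Otherwise Lemma \ref{odd} shows that $v$ has exactly two blocks, both odd. Now $J_a\otimes J_b$ has $\min(a,b)$ blocks, and $e-1$ is even. Hence $v=J_2\otimes J_b$, with $r=3$ or $b=e-1$. This is $J_b^2$ if $r\mid b$, and $J_{b+1}\oplus J_{b-1}$ otherwise. In each case some block has size divisible by $r$.

Conversely, by Lemma \ref{odd}, $V$ is a sum of single blocks, orthogonal if there is a form. Each block is determined by its size, up to scaling the form. A block of size $ra$ is therefore induced from one of size $a$. So $v$ permutes $r$ summands cyclically, and normalizes the group of even sign changes on them. For the second row, use $Q\langle g\rangle$ and the conjugacy of regular unipotent elements under $K^F$.

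\emph{The groups ${}^3D_4(q)$.} Here $|E|\le8$, and involutions have trace 0 on the 8-dimensional module. On this module $v$ has blocks $(7,1)$ or $(5,3)$. If $|E|=4$, then \eqref{ind} gives blocks of sizes divisible by 3 and of total size 6, which is impossible. If $|E|=8$, then $r=7$ and $v$ is regular.

From now on $K$ is exceptional and $C=C_K(E)^\circ$ is as in Lemma \ref{exc}. By (F3), $v$ centralizes no involution in a finite simple group arising from a $v$-invariant factor of $C$. Let $b(v)$ be the number of Jordan blocks of $v$ on the Lie algebra of $K$. We compute it from \eqref{ind}. We have $\dim C_K(v)\le b(v)$, with equality in good characteristic.

\emph{Cases giving an involution.} Suppose first that $K\ne E_6$ and $Z(C)^\circ\ne1$. Then $C$ is a Levi subgroup, and the elements inverting a maximal torus of $C$ determine a coset $nC\ne C$. If instead $C=D_4^2$, let $nC$ be the central involution of $N_K(C)/C\cong\Sym_3\times2$, which swaps the factors. In both cases $nC$ is stable under $F$ and $v$, and we take $n\in K^F$. Put $Z=Z(C)$.

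We claim that $n$ preserves the $(C/Z)^F$-class of the automorphism which $v$ induces on $C/Z$. If all factors have type $A$, this class is determined by Jordan forms. For $C=E_6T_2$ we have $r=3$, and graph automorphisms fix each class of $E_6^\eps(q)$ in Table \ref{Tuni}: the three regular classes meet $F_4(q)$, and the other two are determined by their labels. For $C=D_4^2$ we make the claim only when $v$ is regular on both factors. It then holds because regular elements have connected centralizers.

It follows that $v$ centralizes an element of $(nC/Z)^F$. Now $v$ acts coprimely on $Z$. Also $C_Z(v)$ is connected, since $Z$ is either a torus or $E$. So this element lifts to $C_{K^F}(v)$, which therefore has even order. This contradicts Lemma \ref{odd}.

In $K=E_6$, if $C=A_2^2T_2$ then $v$ has order 3, contrary to Table \ref{Tuni}. If $C=A_1T_5$, then $C_{Z(C)}(v)$ is an $F$-stable torus of dimension one, and its involution is $F$-fixed. In particular $r\ne5$.

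\emph{The cases $r=7$ and $r=31$.} If $C=1$, then $b(v)=\dim K/r$ is the rank, so $v$ is regular. If $K=F_4$ or $E_6$, then $v$ has order 7, so its class is $F_4(a_3)$ or $D_4(a_1)$. Its blocks on the 27-dimensional module then have size at most 5, contrary to \eqref{ind}. If $C=C_3$, then $v$ is regular on $C$ and has order 7. So $b(v)=3+16=19$, contrary to Table \ref{Tuni}.

If $C=A_1^7$, then $v$ permutes the factors transitively. By \eqref{solv}, $v^7$ is nontrivial on each. A nontrivial weight space of $E$ is a tensor product of four natural modules. Thus $b(v)=1+6$, and $v$ is regular. If $C=A_1^8$, then $v$ normalizes exactly one factor, and centralizes its $F$-fixed central involution.

If $C=F_4$, then $v=v_1v_2\in G_2F_4$ with $v_1$ regular. If $v_2$ is regular, then $b(v)=2+4+14=20$, contrary to Table \ref{Tuni}. Otherwise $v_2\in F_4(a_3)^*$, so $v$ has order 7 and 3 divides $|C_L(v)|$. But the only class of order 7 in the table is $E_8(a_7)^*$, with centralizer order $5q^{40}$.

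\emph{The case $r=3$.} If $K=E_6$ and $C=T_6$, then $v$ has order 9 and $b(v)=1+8$. So $v\in E_6(a_1)$.

For $K=E_7$, the remaining groups $N_K(E)$ lie in maximal subgroups $A_1F_4$, $A_1^3D_4.\Sym_3$ and $(2^2\times D_4).\Sym_3$. None of these contains a regular unipotent element \cite[Theorem A]{SS}. Let $C=F_4$. Then either $v$ is regular on $C$ and has order 27, or it induces $F_4(a_3)$ and centralizes $\Sym_4$. Neither is true of $E_7(a_5)$, so $v$ lies in $E_7(a_1)$ or $E_7(a_2)$.

In all other cases $v$ induces a regular or subregular triality automorphism on each factor $D_4$ of $C$. If $C=A_1^3D_4$, it also permutes the factors $A_1$, and $v^3$ is nontrivial on them by \eqref{solv}. Let $V_8$ and $V_2$ denote natural modules for $D_4$ and $A_1$. Then \eqref{ind} gives the following values.
\begin{center}\small
\begin{tabular}{lllcc}
\toprule
$K$&$C$&nontrivial weight space&$b(v)$, regular&$b(v)$, subregular\\ \midrule
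$F_4$&$D_4$&$V_8$&4&8\\
$E_6$&$D_4T_2$&$V_8\oplus V_8$&$\le8$&$\le14$\\
$E_7$&$D_4$&$S^2V_8$ less a trivial summand&9&17\\
$E_7$&$A_1^3D_4$&$V_2\otimes V_2\otimes V_8$&11&17\\ \bottomrule
\end{tabular}
\end{center}
In the subregular case $v$ centralizes an involution of $K$. So its class would be starred in Table \ref{Tuni}, but $b(v)$ is too small for this. In the regular case $v$ has order 27, so it is regular if $K=F_4$ or $E_6$. In $E_7$ the two rows give distinct nonregular classes, with centralizers of dimension at most 9 and 11. These must be $E_7(a_1)$ and $E_7(a_2)$ respectively.

For $K=F_4,E_6$ we have $N_K(E)^F/C^F\cong\Sym_3$, and the regular elements of $C^Fv$ form one $C^F$-class. So $v$ is real in $K^F$. The group $C_K(v)/C_K(v)^\circ$ has order 3 and is generated by $v$. The elements inverting $v$ form three cosets of $C_K(v)^\circ$, and $vF$ and $v^{-1}F$ permute these cyclically. Hence exactly one of the three regular classes of $K^F$ is real.

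Finally let $C=D_4^2$. If $v$ is subregular on both factors, then it centralizes a four-group and $b(v)=4+4+26$. The only class of $E_8$ in Table \ref{Tuni} centralizing a four-group is $E_8(a_7)$, whose centralizer has dimension 40. So $v$ is regular on one factor and subregular on the other. Then $v=v_1v_2\in A_1E_7$, with $v_1\ne1$ and $v_2$ regular in a coset of $A_1^3D_4$. Thus $v$ is in the class $E_7(a_2)+A_1$, which is $E_8(b_5)$ by \cite{La2}.

\emph{Existence.} For $G_2$ and ${}^3D_4$ with $r=7$, and for $E_8$ with $r=31$, use the subgroups $2^3{:}7$ and $2^5{:}31$ from the proof of Theorem \ref{ss}. In these groups the regular unipotent elements form one class.

For the listed classes of $F_4$, $E_6$ and $E_7$, take $E$ with $C=D_4$, $D_4T_2$, $T_6$, $A_1^3D_4$ or $A_1^7$ as above. By Lang--Steinberg we may choose $E$ so that $F$ acts trivially on $E$ and on $N_K(E)/C$. The regular unipotent elements in a coset of order $e$ form an $F$-stable $C$-class, so one of them is $F$-fixed. We identified its class above. Each entry of Table \ref{Tloc} for these groups is a single $K^F$-class, so all its elements are local.

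It remains to treat an arbitrary $v\in K^F$ in $E_8(b_5)$. In the algebraic group, $v=v_1v_2$ is irreducible on a four-group $E$ as above. Its cube has blocks $(5,3,3,2,2,1)$ in $D_8$, so it lies in the class $A_3+A_2+A_1$. By \cite{LS}, the quotient $R$ of $C_K(v^3)$ by its unipotent radical is connected of type $A_1A_1$. The image of $E$ is noncentral in $R$, and centralizes the image of the root subgroup $SL_2$ containing $v_1$. So this $SL_2$ is one factor of $R$. The other factor contains $E=[E,v]$, and is therefore $PGL_2$. Both factors are $F$-stable, and $v$ projects to an element of order 3 in $PGL_2(q)$, which lies in an $\Alt_4$. Now apply Lemma \ref{free} to $C_{K^F}(v^3)$.
\end{proof}

\section{Automorphisms of Arbitrary Odd Order}

In this section $r$ is odd, $|C_G(x)|$ is odd, and $A=\langle\sigma,y\rangle$. If $x$ is irreducible of order $e$ on $E\le G_0$, then $y$ acts on $E$ as $\sigma^m$. So $y$ has order $e/\gcd(e,m)$ on $E$. The first lemma separates the effects of $s$, of $u$ and of the field automorphism.

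\begin{lemma}\label{red}
If $x$ is local, then $E$ can be chosen so that one of the following holds:
\begin{enumerate}[(1)]
\item $y$ centralizes $E$;
\item $e$ is a prime not dividing $rm$;
\item $e$ is a power of $r$, and $r\nmid m$.
\end{enumerate}
If $X=D_4$, then $e$ is always prime.
\end{lemma}
\begin{proof}
There is nothing to prove if $e$ is prime.

Let $X=D_4$, which has 2-rank six \cite{Gr}. If $e$ is composite, then either $E$ has rank six and $e\in\{9,21,63\}$, or $E$ has rank four and $e=15$. In the first case $E$ is not toral, so it meets $C_X(E)^\circ$ trivially. Maximality of the rank gives $C_X(E)^\circ=1$. Counting weight spaces on the Lie algebra now gives $e\mid28$, which is false. In the second case all involutions of $E$ have the same trace $\pm4$ on the Lie algebra. Then each nontrivial weight has multiplicity $(28\mp4)/16$. This must be 2, and $15\cdot2>28$.

Let $X$ be any other classical group. Then $x$ centralizes the Sylow 2-subgroup of $X^F/S$, so $E\le S$. Let $Q$ be its lift. Suppose $Q$ is abelian, and choose a $\sigma$-orbit $V_1,\dots,V_e$ of weight spaces of $Q$ on $V$. Let $t_i$ act as $-1$ on $V_i$ and trivially on the other weight spaces. The $t_i$ are $\mathbb F_r$-linear combinations of elements of $Q$. So $F$ fixes them and $\sigma$ permutes them cyclically. For a prime $p\mid e$, multiply the $t_i$ over each residue class modulo $p$. The even products of these $p$ involutions form a group of determinant 1, on which $\sigma$ acts with order $p$ and without fixed points. Its image in $X^F$ lies in $S$, and contains a subgroup on which $x$ is irreducible of order $p$.

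Suppose $Q$ is extraspecial of order $2^{1+2k}$, and that $y$ has order $n>1$ on $Q$. The subgroup $Sp(W)\otimes1$ is $A$-invariant, and $y$ acts on it as a $\sigma$-fixed element $g$ of order $n$. If $g$ had eigenvalues of two different orders, consider the map which is $-1$ on the generalized eigenspaces for one of these orders and $1$ on the rest. It is a noncentral $A$-fixed involution in $Sp(W)$, so it gives an involution in $C_S(x)$. Hence all eigenvalues have the same order. By (F4), applied to the semisimple part of $g$, either $n=2^k+1$ is prime or $g$ is unipotent. In the second case, $n<2^k+1$ would give a repeated block $J_n$, and so a subgroup $Sp_2$ in $C_X(y)$, contrary to \eqref{solv}. Thus $n=2^k+1=e$ in both cases, and (2) or (3) holds.

Let $X$ be exceptional, and suppose $y$ acts nontrivially on $E$. By Lemma \ref{exc} we may assume $e=9$ or $15$. We use the following remark. If a Weyl group element $w$ has odd order and no eigenvalue 1, then its preimages in the torus normalizer are all conjugate under the torus, and have the same order as $w$.

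If $e=9$, then the lift of $E$ is the 2-torsion of a maximal torus of an $A$-invariant subgroup $Y$ of type $E_6$. The roots of $Y$ are given by the nonsingular vectors of that lift. By the remark, $y$ induces an automorphism of $Y$ of order 3 or 9, equal to its order on $E$. Its connected centralizer in $Y$ is solvable. By (F2) it is not semisimple. By \cite{LS} it is not unipotent of order 3. So it is unipotent of order 9, and (3) holds.

If $e=15$, then $X=E_8$ and $T=C_X(E)^\circ$ is a maximal torus. The 2-torsion of $T$ has composition factors $E$ and its dual, so the remark applies to $y$. Thus $y$ has order 3, 5 or 15. Elements of order 3 or 5 in $E_8$ have nonsolvable connected centralizers, by (F2) and \cite{LS}. So $y$ has characteristic polynomial $\Phi_{15}$ on the root lattice, and $C_T(y)=1$. Then $y$ centralizes exactly one element inverting $T$. This is an $A$-fixed involution, a contradiction.
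\end{proof}

\begin{lemma}\label{lift}
Let $z$ be a power of $y$ such that $y$ acts on $H=C_X(z)$ with order prime to $r$. Every $\sigma$-invariant 2-subgroup $\bar Q$ of the image of $H\cap G_0$ in $R(z)$ lifts isomorphically to a $\sigma$-invariant subgroup of $G_0$.
\end{lemma}
\begin{proof}
Put $U=R_u(H)$. The complements to $U$ in the preimage of $\bar Q$ are conjugate under $U$. By coprime action, $y$-invariant complements exist and form one orbit under the connected group $C_U(y)$. So one of them, say $Q$, is $\sigma$-invariant. Then $F$ normalizes $Q$ and centralizes $\bar Q$, so it centralizes $Q$. Hence $Q\le U^F(H\cap G_0)\le G_0$.
\end{proof}

To apply Section 3, we change the Steinberg endomorphism. Let $H=C_X(z)$ for a power $z$ of $y$, and suppose $y$ acts on $H$ with order $n$ prime to $m$. Choose $k$ with $km\equiv1\pmod n$, and put
\[\rho=\sigma y^{-k}.\]
Then $\rho^m=F$ on $H$. So a $y$-invariant subgroup of $H^\rho$ or $R(z)^\rho$ is $F$-fixed and $\sigma$-invariant. Conversely, if $E\le H$ and $\gcd(e,m)=1$, then $\rho$ centralizes $E$.

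For a simple factor $K$ of $R(z)^\circ$, take the least power of $\rho$ stabilizing $K$. Let $L_K$ be generated by the unipotent elements of $K/Z(K)$ which this power fixes. The $\rho$-fixed unipotent elements in the product of the $\rho$-conjugates of $K$ generate a central extension of $L_K$.

\begin{theorem}\label{oddchar}
Theorem \ref{main} holds when $r$ is odd.
\end{theorem}
\begin{proof}
We begin with two observations.

First, let $e\nmid rm$ be an odd prime and $z=y^e$. The group $C_{R(z)}(y)^\circ$ is the image of $C_X(y)^\circ$, so it is solvable. Hence $y$ cannot move a simple factor of $R(z)^\circ$, or induce a graph automorphism on one. It therefore induces a regular semisimple inner automorphism of order $e$ on each factor $K$, and Theorem \ref{ss} applies to $L_K$.

Second, let $r\nmid m$ and $z=s$, and suppose $u$ induces an inner automorphism $v$ on a factor $K$. By (F3), $|C_{L_K}(v)|$ is odd. So Theorem \ref{uni} shows that $v$ is local in $L_K$ exactly when it is in Table \ref{Tloc}. For the reality condition, note that a factor $F_4$ or $E_6$ is $\rho$-stable. Also $\rho$ permutes the three cosets of $C_K(v)^\circ$ inverting $v$ with order 1 or 3. As $3\nmid m$, reality in $K^\rho$ and in $K^F$ are equivalent.

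\emph{Sufficiency.} If (a) holds, then Theorem \ref{ss} and (F3) give a nontrivial $\sigma$-invariant 2-subgroup of $O^{r'}(R(y^e)^F)$. This group lies in the image of $C_S(y^e)$, so Lemma \ref{lift} applies. If (b) holds, take the largest normal 2-subgroup. For $z=s$ it is already a subgroup of $G_0$, and otherwise Lemma \ref{lift} applies. If (c) holds, use the second observation and (F3).

\emph{Necessity in cases (1) and (2) of Lemma \ref{red}.} Put $z=y$ or $z=y^e$ respectively. Let $H=C_X(z)$ and $M=C_X(u)$, so that $E\le H\le M$.

Suppose $E\not\le M^\circ$. Then $E$ embeds in $M/M^\circ$. For $X=D_4$ this group embeds in $\Sym_3$, also when $u$ is outer \cite{Sp}. For the other classical groups, $\sigma$ acts trivially on it. So $X$ is exceptional. By \cite{LS}, $u$ lies in $F_4(a_3)$ or $E_8(a_7)$, with $R(u)=\Sym_4$ or $\Sym_5$. Now $\sigma$ acts on $R(u)$ as a 3-cycle normalizing the four-group $E$, and $s$ acts as a power of this 3-cycle. In $\Sym_5$ a transposition is then fixed by $A$, and Lemma \ref{lift} gives an involution in $C_S(x)$. So $R(u)=\Sym_4$. The image of $E$ is normal in $R(z)\le R(u)$, and (b) holds.

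Now suppose $E\le M^\circ$. By (F1), $E\le H^\circ$. If the image of $E$ is not central in $R(z)^\circ$, then we are in case (2) by \eqref{solv}. Moreover $E$ embeds in $L_K$ for some factor $K$, with $y$ irreducible on it. Theorem \ref{ss} then gives (a).

If the image of $E$ is central in $R(z)^\circ$, then the image of $C_{G_0}(z)$ has a nontrivial normal 2-subgroup. This is (b) in case (1), and in case (2) if $e=3$. Suppose we are in case (2) with $e>3$. Since $M^\circ$ is not unipotent, \cite{LS} shows that $M/M^\circ$ is a 2-group or $\Sym_3$, and it is a 2-group if $s$ is outer. So $s^3\in M^\circ$. Then $s^3$ lies in a torus of $M^\circ$. If $s$ is inner, then $s^e$ and $s^3$ generate $\langle s\rangle$, and we argue as follows; the same argument covers outer $s$, inside $M\langle s\rangle$. The element $s^3$ lies in $C_{M^\circ}(s^e)$. The automorphism $s^e$ is central in $C_{M^\circ}(s^{3e})^\circ\langle s^e\rangle$ after cubing, so it acts with order dividing 3 on the connected group $N=C_{M^\circ}(s^{3e})^\circ$. This group contains $s^3$, and $H^\circ=C_N(s^e)^\circ$. By (F1), $s^{3^i}\in H^\circ$ for some $i$. So $s^{3^i}$ centralizes $E$, although $s$ has prime order $e>3$ on $E$. This is a contradiction.

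\emph{Necessity in case (3).} Here $s$ centralizes $E$ and $u$ is irreducible on $E$. Put $H=C_X(s)$. By (F1), $E\le H^\circ$. If $E\le Z(H^\circ)$, then (b) holds with $z=s$. Otherwise $E$ acts nontrivially on a simple factor $K$. If $u$ induces an inner automorphism on $K$, then that automorphism is local in $L_K$, and (c) holds. This always happens if $u\in X$, since then $u\in H^\circ$.

So let $X=D_4$ and $r=3$, with $u$ outer. If $u$ moves $K$, then $H^\circ=A_1^3T_1$, because $s$ has odd order. The involution of $T_1$ is fixed by $A$. It lies in $S$, since triality fixes no nontrivial element of $X^F/S$. This contradicts our hypothesis on $C_G(x)$. If $u$ induces an outer automorphism on $K$, then $K=X$ and $s=1$. So $u$ is regular or subregular by \eqref{solv}. By Lemma \ref{red} we have $e=3$, so $E$ embeds in $R(u^3)$. But $u^3$ has blocks $(5,3)$ or $(3,2,2,1)$. Hence $R(u^3)$ is trivial or $SL_2$, and contains no four-group.
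\end{proof}

\section{Proofs of the Main Theorems}

Lemma \ref{alt} and Theorems \ref{two} and \ref{oddchar} together prove Theorem \ref{main}. We now deduce Theorem \ref{prime}. Since $|G:S|$ is odd there, the centralizer condition may be checked in $S$.

\subsection{Alternating and Sporadic Groups}

By Lemma \ref{alt}, a nonlocal element of order $p$ in $\Alt_n$ is a single $p$-cycle. Its centralizer has odd order exactly when $n\le p+3$. In that range it is local exactly when it has a fixed point and $p=2^k-1$ for some $k$. The sporadic groups are covered by Lemma \ref{spor}.

\subsection{Groups of Lie Type}

If $x\notin X^F$, then $y$ is trivial or a triality automorphism of order 3. So $C_X(y)^\circ$ is not solvable, and $x$ is local by \eqref{solv}. If $x$ is unipotent, use Lemmas \ref{min} and \ref{odd} and Theorem \ref{uni}.

Let $x$ be semisimple. By \eqref{solv} we may assume that $T=C_X(x)^\circ$ is a maximal torus. For $q$ even, Theorem \ref{two} says that $x$ is nonlocal exactly when $T$ is not isotropic. For $q$ odd, (F1) and Theorem \ref{ss} say that $x$ is nonlocal exactly when $|T^F|/|X^F:S|$ is odd and $X$ is not $p$-special. It remains to compute $T$.

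Let $S=PSL_n^\eps(q)$. If $x$ has no preimage of order $p$ in $GL_n^\eps(q)$, then $n=p$, $d=1$ and $x$ is irreducible. In this case $T$ is not isotropic, and $X$ is $p$-special. Otherwise the preimage of $T^F$ is a product of $k$ cyclic groups of order $|(\eps q)^d-1|$ and $f\le1$ of order $q-\eps$, where $n=kd+f$. For $\eps=+$, the torus is isotropic exactly when $k+f>1$. For $\eps=-$, it is isotropic exactly when $d$ is even. For $q$ odd we need
\[
|(\eps q)^d-1|^k(q-\eps)^{f-1}/\gcd(n,q-\eps)
\]
to be odd. This forces $k+f\le2$. If $k+f=2$, it holds exactly when $d$ is odd and $(q-\eps)_2\mid n$. If $n=d$, it holds for $n$ odd, while for $n$ even it requires $(q+\eps)_2\,n_2/2=\gcd(n,q-\eps)_2$. This gives the first row of Table \ref{Tss}.

For symplectic and orthogonal groups, $V$ is the orthogonal sum of $C_V(x)$ and $k$ spaces of dimension $2j$. Each of these contributes a cyclic factor of order $q^j-\eta$. Such a factor is isotropic exactly when $\eta=1$, that is, when $d$ is odd. The space $C_V(x)$ has dimension 0 in type $C$, dimension 1 in type $B$, and dimension 0 or 2 in type $D$. A fixed plane of type $\delta$ contributes a factor $q-\delta$. For $q$ odd, $|X^F:S|$ is 2 in types $B$ and $C$, and $\gcd(4,q^{n/2}-\eps)$ in type $D$. Comparing 2-parts gives the next three rows.

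For the exceptional groups other than the Suzuki and Ree groups, (F2) gives $p\ge h$. So $p$ does not divide the order of the automorphism group of the root system. Let $F$ act on the cocharacters of $T$ as $qw$. Then $x$ gives an eigenvector of $w$ modulo $p$, with eigenvalue of order $d$, lying on no root hyperplane. This lifts to characteristic zero, so $w$ is regular. Springer's eigenvalue formula \cite[Theorems 4.2 and 6.4]{Spr} now gives $|T^F|$. It is a power of $\Phi_d$, apart from the following cases, where the cyclotomic polynomials are evaluated at $q$, or at $\eps q$ for $E_6^\eps$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
$S$&$d$&$|T^F|$\\ \midrule
${}^3D_4$&1, 2&$\Phi_1^2\Phi_3$, $\Phi_2^2\Phi_6$\\
$E_6^\eps$&2, 4, 6, 8, 12&$\Phi_1^2\Phi_2^4$, $\Phi_1^2\Phi_4^2$, $\Phi_3\Phi_6^2$, $\Phi_1\Phi_2\Phi_8$, $\Phi_3\Phi_{12}$\\
$E_7$&3, 7, 9, 6, 14, 18&$\Phi_1\Phi_3^3$, $\Phi_1\Phi_7$, $\Phi_1\Phi_9$, $\Phi_2\Phi_6^3$, $\Phi_2\Phi_{14}$, $\Phi_2\Phi_{18}$\\ \bottomrule
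\end{tabular}
\end{center}
The torus is isotropic exactly when $q-1$ is a factor of its order polynomial. For $q$ odd, $\Phi_i(\pm q)$ is even exactly when $i$ is a power of 2, including $i=1$. This gives the corresponding rows.

In ${}^2G_2(q)$ the maximal tori of odd order have orders $q\pm\sqrt{3q}+1$. In ${}^2B_2(q)$ and ${}^2F_4(q)$ the tori which are not isotropic have order prime to $q-1$. The isotropic ones contain no regular element of order prime to $q-1$; see \cite{Shi} for ${}^2F_4$. This completes the proof of Theorem \ref{prime}.

Now let $p=3$. Regular semisimple elements of order 3 occur only in types $A_1$ and $A_2$, and both types are 3-special. So $q$ is even, and Table \ref{Tss} gives (i), (ii) and (iv) of Corollary \ref{three}. The only class of order 3 in Table \ref{Tuni} and not in Table \ref{Tloc} is $(\tilde A_1)_3$. This proves the corollary.

\subsection{General Finite Groups}

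\begin{proof}[Proof of Theorem \ref{general}]
If $\bar x$ normalizes a nontrivial 2-subgroup of $\bar G$, then $x$ acts coprimely on its preimage, and normalizes a Sylow 2-subgroup of it. The converse is clear, so we may assume $O(G)=1$. Condition (i) is certainly necessary. Assuming it, $F^*(G)$ is a direct product of nonabelian simple components, and has trivial centralizer.

Suppose $x$ is nonlocal. If $x$ moved a component $L$, it would centralize the product of the $\langle x\rangle$-conjugates of an involution of $L$. So $x$ normalizes each component, and normalizes no nontrivial 2-subgroup of it. Theorem \ref{prime} gives (ii). This half of the argument follows \cite{Ge}.

Conversely, assume (i) and (ii), and suppose $x$ is local. As $|C_G(x)|$ is odd, $x$ is irreducible on some $E\le G$. The elements which normalize every component and induce inner-diagonal automorphisms on them form a normal subgroup of $G$. This subgroup contains $x$, so it contains $E=[E,x]$. Choose a component $L$ which $E$ does not centralize. The outer diagonal automorphism group of $L$ is abelian, so the image of $E=[E,x]$ in $\Aut(L)$ lies in $L$. Thus $x$ normalizes a nontrivial 2-subgroup of $L$, contrary to (ii).
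\end{proof}

Some hypothesis on $O(G)$ is needed. For any finite group $H$, a base element of $C_p\wr H$ with just one nontrivial coordinate is nonlocal. Extending by a faithful module of order prime to $2p$ keeps it nonlocal, and makes $O_p(G)$ trivial. So the weaker assumption $O_p(G)=1$ places no restriction on $G/O(G)$.

\end{document}
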